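# Topological Mott insulators with arbitrarily high Chern number at any interaction strength in a one-dimensional boson superlattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study soft-core bosons in a one-dimensional superlattice of period $q$ and amplitude $V_0$, with $K$ particles per unit cell. Exact diagonalization of short rings has found topological Mott insulators (TMIs) at strong repulsion, and has suggested that their highest Chern number is $K$. For long periods, we prove that the TMI with Chern number $K$ exists in the thermodynamic limit for every hopping $J>0$, repulsion $U>0$ and $V_0>0$. It occupies an explicit range of fillings that does not depend on $J$, so its Chern number can be proportional to $q$. As $U\to0$, the proven range extends to $UK/q<V_0$, which is the whole region where the Thomas-Fermi clouds of neighboring wells are separated. The main step is a non-perturbative lower bound on the charging energy of a trapped cloud containing an extensive number of bosons. No cutoff on the site occupation is used.

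## 1. Introduction

A gapped one-dimensional (1D) system transports an integer charge when its Hamiltonian is taken slowly around a cycle. This integer is a Chern number, with or without interactions [1,2], and it has been measured with cold atoms in optical superlattices [3,4]. Free bosons have no insulating phase, so a bosonic TMI owes its gap to the repulsion.

For the Bose-Hubbard model (BHM) on a superlattice, TMIs were found numerically in Refs. [5-7]. Kuno, Shimizu and Ichinose [8] obtained global phase diagrams for $q=3,4,5$ by exact diagonalization of short rings. They found high Chern numbers at small $J/U$ and large $V_0/U$, and they expected the highest value to be $K$. Later simulations addressed the bosonic Rice-Mele pump [9] and the breakdown of pumping in quasiperiodic lattices [10].

The analytical work closest to our problem is perturbative. Examples are the cell expansions for superlattices [11] and the rigorous construction of the ordinary Mott phase at small hopping [12]. A long-period superlattice needs a different method. Each well contains a number of bosons proportional to $q$, which hop with an amplitude that is not small. One must show that the charging energy of this cloud exceeds the exponentially small tunneling between wells, for every $K$ and throughout the cycle. An asymptotic expansion of the energy does not give such accuracy for its second difference.

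In this paper we bound the charging energy directly, in a many-body analogue of the Kirsch-Simon bound on one-particle level splittings [13]. We use a duplication of the system, in the spirit of Ginibre [14], together with the loop diagrams familiar from quantum spin models [15-17]. The wells are then coupled by a theorem of Yarotsky [18].

Section 2 defines the model and states the result. Section 3 treats a single cell, and Sec. 4 proves the bulk gap. The Chern number is computed in Sec. 5, and Sec. 6 concludes. Two longer derivations are placed in the appendices.

## 2. Bose-Hubbard model on a long-period superlattice

On a ring of $L=qM$ sites with $N=KM$ bosons, we consider

$$
H_{\rm BH}=-J\sum_j\big(e^{i\theta/L}a_j^\dagger a_{j+1}+{\rm h.c.}\big)+\frac U2\sum_jn_j(n_j-1)+V_0\sum_j\cos\Big(\frac{2\pi j}q-\delta\Big)n_j. \tag{1}
$$

The filling is $\langle n\rangle=K/q$. If the ground state $\psi$ is non-degenerate for all $(\theta,\delta)$, its Chern number is

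$$
C_N=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}d\theta\,d\delta\,(\partial_\delta A_\theta-\partial_\theta A_\delta),\qquad A_\mu=i\langle\psi|\partial_\mu\psi\rangle. \tag{2}
$$

The sign of $\delta$ is chosen so that charge moving with the potential counts as positive.

For an angle $\varphi\in(0,\pi)$, put

$$
\nu=V_0(1-\cos\varphi),\qquad g(\varphi)=\frac{V_0}\pi(\sin\varphi-\varphi\cos\varphi),\qquad B=V_0\Big(\cos\varphi+\sin\frac\varphi2\Big). \tag{3}
$$

A Thomas-Fermi cloud covering a fraction $\varphi/\pi$ of the cell has chemical potential $\nu$ and $U\langle n\rangle=g(\varphi)$. The function $g$ increases from $0$ to $V_0$. The energy $B>0$ is the barrier height above $\nu$, halfway between the cloud edge and the potential maximum.

Let $\kappa(E)=2\,{\rm arsinh}\sqrt{E/4J}$, so that $2J\cosh\kappa(E)=2J+E$. For an integer $k_0\ge1$, define

$$
\Gamma=\sum_{k=1}^{k_0-1}\frac{\kappa(12k^2U)}{2k-1}+\frac{\kappa(k_0\nu+12k_0^2U)}{2k_0-1}. \tag{4}
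$$

**Theorem.** *Let $J,U,V_0>0$. Suppose that $\varphi$ and $k_0$ satisfy*

$$
8\varphi\,\Gamma<(\pi-\varphi)\,\kappa(B), \tag{5}
$$

*and let $0<g_0<g(\varphi)$. There are constants $q_0$ and $c$ such that the following holds for all $q\ge q_0$, $1\le K\le g_0q/U$ and $M\ge3$. The ground state of Eq. (1) is non-degenerate for all $(\theta,\delta)$. Its excitation gap and its charge gap are at least $q^{-c}e^{-2\varphi\Gamma q/\pi}$, independently of $M$. Its Chern number is $C_N=K$.*

Two cases show the content of Eq. (5).

**(i) Arbitrary couplings.** For any $J,U,V_0>0$ and large $q$, the system is a TMI with $C_N=K$ whenever

$$
0<\langle n\rangle\le\frac{V_0}{300\,U}\Big(1+\frac{12U}{V_0}\Big)^{-3/2}. \tag{6}
$$

To see this, take $k_0=1$ and $\varphi=\frac13(1+12U/V_0)^{-1/2}$. Then $\nu\le V_0\le B$, and concavity of ${\rm arsinh}$ gives $\Gamma\le(1+12U/V_0)^{1/2}\kappa(V_0)$. Equation (5) follows from $8/3<\pi-1/3$. Equation (6) follows from $g(\varphi)\ge V_0\varphi^3(1-\varphi^2/10)/3\pi$.

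**(ii) Weak interaction.** For any $J,V_0>0$ and any $g_0<V_0$, there is $U_*>0$ with the following property. For $0<U<U_*$ and large $q$, the system is a TMI with $C_N=K$ whenever

$$
0<U\langle n\rangle\le g_0. \tag{7}
$$

Indeed, fix $\varphi$ with $g(\varphi)>g_0$. As $U\to0$, $\Gamma$ tends to $\kappa(k_0\nu)/(2k_0-1)$, which is arbitrarily small for large $k_0$.

In the proof, $q$ is large and $X\gtrsim Y$ means $X\ge q^{-c}Y$. All constants depend only on $J,U,V_0,\varphi,k_0$ and $g_0$. Note that $K=O(q)$.

## 3. Ground states of a single cell

Cut the ring at a bond nearest to each potential maximum, and add the constant $(2J+V_0)N$. Each cell is an open chain of $q$ sites. Its one-particle Hamiltonian $h$ has off-diagonal entries $-J$ and diagonal entries $2J+W_j$, where

$$
W_j=V_0(1-\cos t_j),\qquad t_j\in[-\pi,\pi],\qquad t_{j+1}-t_j=2\pi/q.
$$

For use in Sec. 5, any bond whose midpoint is within distance $1$ of a maximum may have an arbitrary amplitude in $(0,J]$, the same in every cell.

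For $n$ particles with coordinates $x_i$,

$$
H_n=\sum_ih_i+U\sum_{i<l}P_{il},
$$

where $P_{il}$ is the indicator of $x_i=x_l$. By the Perron-Frobenius theorem, the normalized ground state $\psi_n$ is unique, positive and symmetric, even if Bose symmetry is not imposed. Denote its energy by $E_n$, and put $\mu_n=E_n-E_{n-1}$. Our aim is to bound the charging energy

$$
\Delta=E_{K+1}+E_{K-1}-2E_K.
$$

### 3.1 Two copies and link patterns

This subsection holds for any on-site potential. Give each of $2K$ particles a label $\uparrow$ or $\downarrow$, which indicates one of two independent copies of the cell. Let $s=\uparrow\downarrow+\downarrow\uparrow$, and let $e_{il}=|s\rangle\langle s|$ act on labels $i$ and $l$. Define

$$
\mathbf H=H_{2K}-\frac U2\sum_{i<l}P_{il}\,e_{il}. \tag{8}
$$

On totally symmetric vectors, $P_{il}e_{il}/2$ is the indicator that $i$ and $l$ share a site and have opposite labels. Hence $\mathbf H$ acts as $H_n\otimes1+1\otimes H_{n'}$ on symmetric vectors with $n$ up and $n'$ down labels. We use this isometric identification throughout. Inequalities between vectors are componentwise.

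Fix $1\le k\le K$, and write

$$
m=2k,\qquad\psi_\pm=\psi_{K\pm k},\qquad\mathcal E=E_{K+k}+E_{K-k}.
$$

A *pattern* $p$ selects $m$ particle indices, called *tips*, and groups the others into pairs. The label vector $|p;\xi\rangle$ carries $s$ on each pair and $\xi\in\mathbb C^2$ on each tip. Direct contraction shows that $e_{il}$ acts in one of three ways.

1. If $\{i,l\}$ is a pair, it multiplies the vector by $2$.
2. If $\{i,l\}$ is not a pair and contains at most one tip, it gives $|p';\xi\rangle$, where $p'$ has the pair $\{i,l\}$. Either the two former partners become a pair, or the tip moves to the former partner.
3. If $i$ and $l$ are both tips, it *joins* them into a pair, with factor $\langle s|\xi\otimes\xi\rangle$.

For a function $r$ of positions and patterns, put $R_\xi r=\sum r(\mathbf x,p)|\mathbf x\rangle|p;\xi\rangle$. Let $\mathcal A$ be the matrix by which $-\mathbf H$ acts on $r$ when the third rule is omitted. Its off-diagonal entries are nonnegative, so its eigenvalue of largest real part has an eigenvector $r\ge0$. By averaging, we take $r$ invariant under permutations of the particles.

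For $\xi=\uparrow$ the third rule gives zero, so $R_\uparrow r$ is a nonnegative eigenvector of $\mathbf H$. It must be the ground state of its sector. After normalization,

$$
\Phi:=R_\uparrow r=\psi_+\otimes\psi_-,\qquad\mathcal Ar=-\mathcal Er. \tag{9}
$$

For $\Theta:=R_{\uparrow+\downarrow}r$ we obtain instead

$$
(\mathcal E-\mathbf H)\Theta=S\ge0, \tag{10}
$$

where $S$ collects the terms from the third rule.

Let $E_K'$ be the first excited energy of $K$ bosons, with eigenvector $\chi$. The case $k=1$ gives two auxiliary inequalities, for which we claim no priority:

$$
E_K'-E_K\ge\Delta\ge0. \tag{11}
$$

The second follows by pairing Eq. (10) with $\psi_K\otimes\psi_K$. Since $K$ is arbitrary, $E_n$ is convex in $n$.

For the first, put $\uparrow\downarrow-\downarrow\uparrow$ on the two tips. The third rule again gives zero, and $-\mathbf H$ acts by a matrix $\mathcal A'$ that differs from $\mathcal A$ only by signs in the off-diagonal terms. The overlaps of these pattern vectors with $\chi\otimes\psi_K$ form a left eigenvector of $\mathcal A'$ with eigenvalue $-E_K'-E_K$.

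This eigenvector is nonzero. When the two members of each pair share a site, the overlap is proportional to

$$
\chi(x,\zeta)\psi_K(y,\zeta)-\chi(y,\zeta)\psi_K(x,\zeta),
$$

and these numbers all vanish only if $\chi/\psi_K$ is constant. Perron-Frobenius comparison of $\mathcal A'$ with $\mathcal A$ now gives $E_K'+E_K\ge\mathcal E$.

### 3.2 Chemical potential and density

Let $f$ be a normalized one-particle function. The unsymmetrized trial state $\psi_{n-1}\otimes f$ gives

$$
\mu_n\le\langle f,hf\rangle+U(n-1)\max_jf_j^2.
$$

Take $f_j$ proportional to a Lipschitz approximation of the indicator of $|t_j|\le\varphi$. Its kinetic energy vanishes as $q\to\infty$. For $n\le K+k_0$, the right-hand side is then at most $V_0(1-\sin\varphi/\varphi)+\pi g_0/\varphi$, up to an arbitrarily small error. This number is below $\nu$ because $g_0<g(\varphi)$. Hence, for a fixed $\epsilon\in(0,U/2]$,

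$$
0\le\mu_n\le\nu-2\epsilon\qquad(1\le n\le K+k_0). \tag{12}
$$

The lower bound uses $h\ge0$ and convexity. The upper bound remains true if the potential is lowered.

Now replace $W$ by any potential $w$. Let $y_j^2=\langle n_j\rangle$ in the $n$-particle ground state, with $y=0$ outside the cell, and let $\mu\ge\mu_n$. We have $\langle a_j\psi_n,(H_{n-1}-E_{n-1})a_j\psi_n\rangle\ge0$. Commute the Hamiltonian through $a_j$, and use $\langle a_j^\dagger a_l\rangle\le y_jy_l$ and $\langle n_j(n_j-1)\rangle\ge y_j^2(y_j^2-1)_+$. This gives

$$
\big[2J+w_j-\mu+U(y_j^2-1)_+\big]y_j\le J(y_{j-1}+y_{j+1}), \tag{13}
$$

a lattice form of the Hoffmann-Ostenhof inequality [19]. We need two consequences.

First, if $w\ge W-mU$, then

$$
Uy_j^2\le(\mu-W_j)_++(m+2)U=:U\bar y_j^2. \tag{14}
$$

Suppose instead that $y_j/\bar y_j$ has a maximum greater than $1$. At that site the left-hand side of Eq. (13) exceeds $(2J+U)y_j$. Since $\bar y_{j\pm1}/\bar y_j=1+O(1/q)$, the right-hand side is at most $(2J+O(1/q))y_j$. This is a contradiction.

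Second, suppose that $w_j-\mu\ge E>0$ from $j_0$ to the right end of the cell, except that $w_j-\mu\ge-J$ suffices at the last site. Then

$$
y_j\le\frac{\sqrt n}{1-e^{-\kappa(E)}}\,e^{-\kappa(E)(j-j_0)}\qquad(j\ge j_0). \tag{15}
$$

Indeed, induction from the last site gives $y_{j-1}\ge y_j$. With $\kappa=\kappa(E)$, the numbers $Y_j=y_{j-1}-e^{-\kappa}y_j$ therefore satisfy $Y_j\ge(1-e^{-\kappa})y_j$, and Eq. (13) gives $Y_j\ge e^\kappa Y_{j+1}$. The same bound holds at the left end.

### 3.3 Charging energy

We bound $\Delta$ through a sequence of wider energy windows,

$$
\Delta_k=\mu_{K+k}-\mu_{K-k+1},\qquad1\le k\le\min(k_0,K),
$$

where $\Delta_1=\Delta$. By convexity, $\mathbf H\ge2E_K$ on symmetric vectors, and so

$$
\mathcal E-\mathbf H\le\Delta_1+\dots+\Delta_k\le k\Delta_k. \tag{16}
$$

For $x=(x_1,\dots,x_m)$, let $u^x=\psi_+(x,\cdot)$, so that $\sum_x\|u^x\|^2=1$. Keep the terms of $R_\uparrow r$ whose tips are the particles $1,\dots,m$ at the positions $x$. They define a vector $\Phi^x$ of the remaining particles, with $K-k$ in each copy. It is built from factors $s$, so it is invariant under exchange of the two copies.

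Comparison with the corresponding slice of $\Phi$ gives

$$
0\le\Phi^x\le c_k\,u^x\otimes\psi_-,\qquad\binom{2K}m\sum_x\langle c_k\,u^x\otimes\psi_-,\Phi^x\rangle=1. \tag{17}
$$

Here $c_k^2=\binom{2K-m}{K-k}\big/\binom{2K}{K-k}\in[2^{-m},1]$. The vector $\Theta$ is a sum of $\binom{2K}m$ permuted copies of $\sum_x|x\rangle\otimes(\uparrow+\downarrow)^{\otimes m}\otimes\Phi^x$. Therefore $\|\Theta\|\lesssim1$.

Put $\Psi=\psi_-\otimes\psi_-$ and $\ell=\varphi q/\pi$. Let $v_0^x=u^x\otimes\psi_-$ and $v_1^x=\Phi^x$. Appendix A shows that, if $\Delta_k\le\epsilon$,

$$
\sum_{x:\,x_1=x_2}\langle\Psi,v_\eta^x\rangle\gtrsim\exp\Big[-\ell\,\frac{\kappa(\eta k\nu+12k^2U)}{2k-1}\Big],\qquad\eta=0,1. \tag{18}
$$

Keeping only the terms of $S$ that join tips $1$ and $2$, we find from Eqs. (10) and (16)

$$
k\Delta_k\|\Theta\|^2\ge\langle\Theta,S\rangle\ge U\sum_{x_1=x_2}\|\Phi^x\|^2.
$$

The Cauchy-Schwarz inequality and Eq. (18) with $\eta=1$ yield

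$$
\Delta_k\gtrsim\exp\Big[-2\ell\,\frac{\kappa(k\nu+12k^2U)}{2k-1}\Big]. \tag{19}
$$

For $k=K$ we have $v_0=v_1$, and the term $k\nu$ can be dropped.

The exponent in Eq. (19) is small for large $k$. To return to $k=1$ we use the recursion

$$
\Delta_k\gtrsim\Delta_{k+1}\exp\Big[-2\ell\,\frac{\kappa(12k^2U)}{2k-1}\Big],\qquad k<\min(k_0,K), \tag{20}
$$

which is derived in Appendix B. Its exponent vanishes as $U\to0$. If $\Delta_k>\epsilon$, Eqs. (19) and (20) are trivial, the latter because $\Delta_{k+1}\le\nu$.

Applying Eq. (19) at $k=\min(k_0,K)$ and then Eq. (20) repeatedly, we obtain

$$
\boxed{\ \Delta\gtrsim e^{-2\varphi\Gamma q/\pi}\ } \tag{21}
$$

uniformly in $K$ and $\delta$.

## 4. Energy gap of the superlattice

We use Theorem 2 of Ref. [18], with the weaker hypothesis given in the remark that follows it.

> Consider a translation-invariant periodic chain with possibly infinite-dimensional sites, each with a distinguished vector $\Omega$. Let $H_0=\sum_zh_z$. Here $h_z$ acts on sites $z,z+1$, is diagonal in a product basis containing $\Omega\otimes\Omega$, annihilates that vector, and is at least $1$ on its orthogonal complement. For each $a\in(0,1)$ there are $\beta,\gamma>0$ with the following property. Suppose that a nearest-neighbor perturbation $\sum_z(\phi^r_z+\phi^b_z)$ satisfies $\|\phi_z^b\|\le\beta$ and $|\sum_{z\in Z}\langle v,\phi_z^rv\rangle|\le a\langle v,H_0v\rangle$ for every set $Z$. Then the ground state is unique with gap at least $\gamma$, and it has an exponentially clustering thermodynamic limit.

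The constants $\beta$ and $\gamma$ produced by the proof there depend only on $a$.

Our sites are the cells, and $\Omega=\psi_K$. With $\bar\mu=(\mu_K+\mu_{K+1})/2$, define on the Fock space of a cell

$$
F=H_{\rm cell}-\bar\mu\hat N-(E_K-\bar\mu K).
$$

Let $Q=1-|\Omega\rangle\langle\Omega|$. Convexity and Eq. (11) give $F\ge(\Delta/2)Q$.

The hopping across a cut is not small, but it acts where there are almost no particles. Let $n_{\rm L}$ and $n_{\rm R}$ be the occupations of the end sites. Lower the potential on these two sites by $J'=J+B$, and call the resulting ground-state energies $\tilde E_n$.

For $|t_j|\ge(\pi+\varphi)/2$ we have $W_j-\nu\ge B$. Equations (12) and (15) therefore apply to both the original and the lowered potential. For $n=K-1,K,K+1$ they give

$$
\langle n_{\rm L}+n_{\rm R}\rangle\le\omega^2,\qquad\omega\lesssim e^{-(\pi-\varphi)\kappa(B)q/4\pi}. \tag{22}
$$

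By Eqs. (5) and (21), both $\omega$ and $\omega/\Delta$ tend to zero as $q\to\infty$.

For these three values of $n$, the variational principle gives $0\le E_n-\tilde E_n\le J'\omega^2$. Thus $\tilde E_n-\bar\mu n$ has a local minimum at $n=K$. By convexity the minimum is global, so $F-J'(n_{\rm L}+n_{\rm R})\ge-J'\omega^2$ on the whole Fock space. It follows that

$$
J'\,Q(n_{\rm L}+n_{\rm R})Q\le\Big(1+\frac{2J'\omega^2}\Delta\Big)F. \tag{23}
$$

A gauge transformation moves the twist to the cut bonds, each of which then carries $e^{i\theta/M}$. Let $b_z$ be the hopping between cells $z$ and $z+1$, and let $\Pi$ project on $\Omega\otimes\Omega$ in these cells. Write

$$
b_z^r=(1-\Pi)b_z(1-\Pi),\qquad b_z^b=b_z-b_z^r.
$$

Equation (22) gives $\|b_z^b\|\le3\|b_z\,\Omega\otimes\Omega\|=O(\omega)$. For the other part,

$$
|\langle v,b_z^rv\rangle|\le J\|a_{{\rm R},z}(1-\Pi)v\|^2+J\|a_{{\rm L},z+1}(1-\Pi)v\|^2.
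$$

Since $1-\Pi=Q_z+(1-Q_z)Q_{z+1}$, we have

$$
\|a_{{\rm R},z}(1-\Pi)v\|^2\le(1+\omega)\big(\|a_{{\rm R},z}Q_zv\|^2+\omega\|Q_{z+1}v\|^2\big),
$$

and similarly for the left end. Summing over any set $Z$ and using Eq. (23), we get

$$
\Big|\sum_{z\in Z}\langle v,b_z^rv\rangle\Big|\le\Big(\frac J{J'}+o(1)\Big)\sum_z\langle v,F_zv\rangle. \tag{24}
$$

The cited theorem now applies for large $q$, with

$$
h_z=\frac2\Delta(F_z+F_{z+1}),\qquad\phi_z^{r,b}=\frac4\Delta b_z^{r,b},\qquad a=\frac12\Big(1+\frac J{J'}\Big).
$$

Hence $\sum_z(F_z+b_z)$ has a unique ground state on Fock space, with gap at least $\gamma\Delta/4$. The hypotheses remain true when all $b_z$ are scaled continuously to zero, so this state has $KM$ particles. Together with Eq. (21), this proves both gap statements of the Theorem.

## 5. Chern number and topological charge pumping

We compute $C_N$ by switching off the hopping near the moving maxima. Let $\sigma(d)\in[0,1]$ be smooth, equal to $1$ for $d\le2/3$ and to $0$ for $d\ge1$. Give each bond the amplitude $J[1-\lambda\sigma(d)]$, where $d$ is the distance from its midpoint to the nearest maximum.

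The estimates above are uniform for $0\le\lambda<1$, and they extend to $\lambda=1$ by continuity. The integer $C_N$ is therefore independent of $\lambda$.

At $\lambda=1$ the cells are disconnected, and each contains $K$ bosons. Follow one maximum as $\delta$ increases. Number the sites by $L$ consecutive integers, starting just after the absent bond nearest to this maximum, and put $\hat X=\sum_jj\,n_j$. The ground state can be chosen as

$$
\psi(\theta,\delta)=e^{-i\theta\hat X/L}\psi(0,\delta),\qquad\psi(0,\delta)\ge0. \tag{25}
$$

When the maximum passes a site, the coordinate of that site increases by $L$. Near that moment both of its bonds are absent, so its occupation is a definite integer. By Eq. (22) this integer is zero. Thus Eq. (25) is smooth in $\delta$, and

$$
A_\delta=0,\qquad A_\theta=\langle\hat X\rangle/L.
$$

After one cycle, $\psi(0,\delta)$ returns to itself, while the coordinates of exactly one cell have increased by $L$. Therefore $\langle\hat X\rangle$ has increased by $KL$, and Eq. (2) gives

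$$
C_N=K. \tag{26}
$$

This completes the proof. By the relation of Niu and Thouless [2], the twist-averaged charge pumped in one adiabatic cycle is $K$.

## 6. Conclusion

We proved that the BHM on a long-period superlattice is a TMI with $C_N=K$, the value that Ref. [8] expected to be the highest. This phase needs neither small $J/U$ nor large $V_0/U$. It exists for all positive couplings at the fillings (6). At weak interaction, it extends arbitrarily close to the filling $V_0/U$ at which neighboring Thomas-Fermi clouds merge. No topological transition occurs in these regions.

The result has three limitations. We have not computed $q_0$, so the short periods $q=3,4,5$ are not covered. We expect a superfluid at weak interaction when $U\langle n\rangle>V_0$, but we have not proved this. Finally, we have not proved the inequality $C_N\le K$ outside the region of the Theorem.

## Appendix A. Derivation of Eq. (18)

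Assume $\Delta_k\le\epsilon$. Put $\mu=\mu_{K-k+1}$ and $I=\{j:W_j\le\mu+2\epsilon\}$. By Eq. (12), the interval $I$ has diameter at most $\ell$ and at least a constant times $q$. All hopping amplitudes in $I$ equal $J$.

We first find one position $x\in I^m$ with a large overlap. Then we move two of its coordinates together.

**A starting position.** We have $\mu_{K+k}\le\mu+\epsilon$. On each side of the well, the layer $\mu+3\epsilon/2\le W_j\le\mu+2\epsilon$ contains a number of sites proportional to $q$. By Eq. (15), $\sum_{x\notin I^m}\|u^x\|^2$ is therefore exponentially small. Equation (17) then gives some $x\in I^m$ with $\|\Phi^x\|\gtrsim1$.

Regard $X(\zeta,\zeta')=\Phi^x(\zeta,\zeta')/\Psi(\zeta,\zeta')$ as a random variable under the probability measure $\Psi^2$. Let $\rho=u^x/\psi_-$. Equation (17) gives $X\le\rho(\zeta)$, and the exchange symmetry of $\Phi^x$ gives $X\le\rho(\zeta')$. Hence

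$$
\mathbb EX^4\le\mathbb E[\rho(\zeta)^2\rho(\zeta')^2]=\|u^x\|^4\le1.
$$

Hölder's inequality, $\mathbb EX^2\le(\mathbb EX)^{2/3}(\mathbb EX^4)^{1/3}$, now yields

$$
\langle\Psi,v_0^x\rangle\ge\langle\Psi,v_1^x\rangle=\mathbb EX\ge\|\Phi^x\|^3\gtrsim1. \tag{A.1}
$$

Both families are symmetric in the entries of $x$. We may therefore assume $d:=|x_1-x_2|\le\ell/(m-1)$.

**Moving the coordinates.** Treat $x_1,\dots,x_m$ as walkers, and let $n_j,n'_j$ count the remaining particles in the two copies. Define

$$
\mathcal K_\eta=H_{K-k}\otimes1+1\otimes H_{K-k}+\sum_{i\le m}\big[h_i+U(n_{x_i}+\eta n'_{x_i})\big]+U\sum_{i<l\le m}P_{il}.
$$

The Schrödinger equations for $\psi_\pm$ give $(\mathcal K_0-\mathcal E)v_0=0$. The equation $\mathcal Ar=-\mathcal Er$ gives $(\mathcal K_1-\mathcal E)v_1\ge0$, because the omitted terms are the nonnegative ones in which a tip moves to another particle. The matrix $e^{-\tau\mathcal K_\eta}$ has nonnegative entries, so

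$$
v_\eta\ge e^{-\tau(\mathcal K_\eta-\mathcal E)}v_\eta\qquad(\tau\ge0). \tag{A.2}
$$

Expand the right-hand side in paths $x_i(t)$ of the walkers. Keep only paths that start at the chosen $x$ and stay in $I$. After pairing with $\Psi$, the remaining particles contribute $e^{-2\tau E_{K-k}}Z(1)$, where

$$
Z(\lambda)=\Big\langle\Psi,\mathcal T\exp\Big\{-\int_0^\tau\Big[\mathcal H+\lambda U\sum_i\big(n_{x_i(t)}+\eta n'_{x_i(t)}\big)\Big]dt\Big\}v_\eta^x\Big\rangle.
$$

Here $\mathcal H=H_{K-k}\otimes1+1\otimes H_{K-k}-2E_{K-k}$, and $\mathcal T$ denotes time ordering.

The path expansion of the remaining particles shows that $Z(\lambda)$ is the Laplace transform of a positive measure. Thus $Z(1)\ge Z(0)^2/Z(-1)$, and $Z(0)\gtrsim1$ by Eq. (A.1).

To bound $Z(-1)$, note that $\psi_-$ minimizes $H_{\rm cell}-\mu\hat N$, by convexity. Lower the potential by $U$ at each walker, and let $\tilde n_j$ be the density of a minimizer for this potential at the same $\mu$. The variational principle gives

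$$
H_{K-k}-E_{K-k}-U\sum_in_{x_i}\ge-U\sum_i\tilde n_{x_i}.
$$

Applying Eq. (14) to $\tilde n$, we obtain

$$
Z(-1)\le\exp\Big\{(1+\eta)\int_0^\tau\sum_i\big[(\mu-W_{x_i(t)})_++(m+2)U\big]dt\Big\}. \tag{A.3}
$$

Also $\mathcal E-2E_{K-k}\ge m\mu$. The total cost per unit time of a walker at $j\in I$ is therefore at most

$$
W_j-\mu+(1+\eta)\big[(\mu-W_j)_++(m+2)U\big]+\frac{m-1}2U\le\eta\nu+5mU-\frac U2.
$$

Here we used $(W_j-\mu)_+\le2\epsilon\le U$ and $m\ge2$.

Let $h_I$ be the kinetic matrix restricted to $I$, with diagonal entries $2J$. Its lowest eigenvalue is $O(q^{-2})$. Comparison with its sine eigenvector shows that each row of $e^{-\tau h_I}$ has sum at least $q^{-1}e^{-\tau U/2}$. Use this bound for walkers $3,\dots,m$, and require walkers $1$ and $2$ to end at a common site. Uniformly in $\tau$,

$$
\sum_{x':\,x'_1=x'_2}\langle\Psi,v_\eta^{x'}\rangle\gtrsim e^{-\tau m(\eta\nu+5mU)}\big(e^{-2\tau h_I}\big)_{x_1x_2}. \tag{A.4}
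$$

Multiply by $e^{-\tau m^2U}$ and integrate over $\tau$. Up to a constant, the right-hand side becomes $(h_I+E)^{-1}_{x_1x_2}$, with $E=\eta k\nu+12k^2U$. Restricting this Green function to the sites between $x_1$ and $x_2$ gives

$$
(h_I+E)^{-1}_{x_1x_2}\ge\frac{\sinh\kappa(E)}{J\sinh[(d+2)\kappa(E)]}\gtrsim e^{-d\kappa(E)}.
$$

This proves Eq. (18).

## Appendix B. Derivation of Eq. (20)

Assume $\Delta_k\le\epsilon$. Equation (19) ensures that $\Delta_{k+1}>0$. Let $\bar\Phi=R_\downarrow r=\psi_-\otimes\psi_+$ and $\sigma^-=|\downarrow\rangle\langle\uparrow|$. Equation (18) with $\eta=0$ gives

$$
\mathcal M:=\langle\bar\Phi,P_{12}\,\sigma_1^-\cdots\sigma_m^-\Phi\rangle=c_k^2\sum_{x_1=x_2}\langle\psi_-,u^x\rangle^2\gtrsim\exp\Big[-2\ell\,\frac{\kappa(12k^2U)}{2k-1}\Big]. \tag{B.1}
$$

We shall show that $\mathcal M\lesssim\Delta_k/\Delta_{k+1}$.

Put $\tau=q^2/\Delta_{k+1}$ and $G=e^{\tau(\mathcal E-\mathbf H)}$. Since $G\bar\Phi=\bar\Phi$, we may insert $G$ to the left of $P_{12}$ in Eq. (B.1). Expansion in the operators $e_{il}$ gives

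$$
G=\sum_DG_D\otimes D,
$$

where each $G_D$ is a matrix on positions with nonnegative entries. Each $D$ is a Brauer diagram, that is, a pairing of $2K$ upper and $2K$ lower points. Upper arcs carry $|s\rangle$, lower arcs carry $\langle s|$, and *through strands* carry the identity.

**Diagrams with more than $m$ through strands.** Such a diagram has at least $m+2$ through strands. It therefore has a matrix element equal to $1$ in the sector with $K+k+1$ up labels. The lowest energy of $\mathbf H$ in that sector is $\mathcal E+\Delta_{k+1}$. This holds even without symmetry, because a nonnegative ground state can be symmetrized.

All terms in $G$ are nonnegative, so every entry of this $G_D$ is at most $e^{-\tau\Delta_{k+1}}=e^{-q^2}$. The numbers of diagrams, positions and labelings are $e^{O(q\log q)}$. These diagrams thus contribute at most $e^{-q^2/2}\le\mathcal M/2$.

**The remaining diagrams.** Expand $\Phi$ in patterns $p$, drawn below $D$, and $\bar\Phi$ in patterns $\bar p$, drawn above it. The operators $\sigma_i^-$ cut strands $1,\dots,m$ just below $D$ and leave $2m$ loose ends.

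Read the labels as vertical arrows. The arrows are continuous along arcs. Every tip of $p$ or $\bar p$ emits an arrow, and every loose end absorbs one. In a nonzero term, each open path therefore connects a tip to a loose end. The value of the label contraction is $2^{\#\text{closed loops}}$.

Each of the $m$ paths from the tips of $\bar p$ needs a through strand of $D$. They use all of them, so the $m$ paths from the tips of $p$ use none.

Now replace $\sigma_1^-\cdots\sigma_m^-$ by one of the label operators $O\in\{1,(12),e_{12}\}$, where $(12)$ is the transposition. At least one choice joins two paths coming from $p$. If $O=1$ does not, each cut strand has exactly one loose end on such a path. Consider these two ends on strands $1$ and $2$. The transposition joins them if one is upper and one is lower. Otherwise $e_{12}$ joins them.

Replace all tip labels by $\uparrow+\downarrow$. The old closed loops remain, and each open path has value $2$, so the term does not decrease. Thus

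$$
\mathcal M/2\le T_1+T_{(12)}+T_{e_{12}}, \tag{B.2}
$$

where $T_O$ is the sum of those terms of $\langle\Theta,GP_{12}O\,\Theta\rangle$ in which $DO$ joins two tips of $p$.

**The weight of joined tips.** The terms of $G\Theta$ in which no tips are joined sum to

$$
R_{\uparrow+\downarrow}\,e^{\tau(\mathcal A+\mathcal E)}r=\Theta.
$$

By Eq. (16), the terms of $\langle\Theta,G\Theta\rangle$ in which $D$ does join tips of $p$ have total weight

$$
T=\langle\Theta,(G-1)\Theta\rangle\le(e^{\tau k\Delta_k}-1)\|\Theta\|^2. \tag{B.3}
$$

Clearly $T_1\le T$. Also $T_{(12)}\le T$, because $r(\mathbf x,(12)p)=r(\mathbf x,p)$ when $x_1=x_2$.

In $T_{e_{12}}$, the terms where $1$ and $2$ are both tips sum to at most

$$
\frac2U\langle\Theta,GS\rangle=\frac2U\langle\Theta,G(\mathcal E-\mathbf H)\Theta\rangle\le\frac{2k\Delta_k}Ue^{\tau k\Delta_k}\|\Theta\|^2.
$$

In the other terms, $P_{12}e_{12}$ acts on $r$ by the first two rules of Sec. 3.1 and produces a function $r'$. The inequality $\mathcal Ar=-\mathcal Er\le0$ gives

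$$
\frac U2\,r'(\mathbf x,p)\le\langle\mathbf x|H_{2K}|\mathbf x\rangle\,r(\mathbf x,p)=O(q^2)\,r(\mathbf x,p).
$$

These terms therefore sum to at most $O(q^2)T$. Combining the bounds with $\|\Theta\|\lesssim1$, we find

$$
\mathcal M\lesssim e^{\tau k\Delta_k}-1+\Delta_k\,e^{\tau k\Delta_k}. \tag{B.4}
$$

If $\tau k\Delta_k\ge1$, then $\Delta_k\gtrsim\Delta_{k+1}$ and Eq. (20) is immediate. Otherwise, Eq. (B.4) and $\Delta_{k+1}\le\nu$ give $\mathcal M\lesssim\Delta_k/\Delta_{k+1}$. With Eq. (B.1), this proves Eq. (20).
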